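\documentclass[12pt]{amsart}
\usepackage[vmargin=2.6cm,hmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
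\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\eof}{\hfill$\Box$\medskip}

\title[A sharp comparison theorem for BSDEs with jumps]{A sharp comparison theorem for multi-dimensional BSDEs with jumps and applications to indefinite constrained linear-quadratic control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we show that the comparison theorem holds for two Lipschitz systems of backward stochastic differential equations with jumps if and only if their generators satisfy one explicit inequality at points of contact. The L\'evy measure is arbitrary. We then study the coupled stochastic Riccati equation of cone-constrained linear-quadratic control, allowing infinitely many jumps and weights of any sign. This equation has a regular solution if and only if it has a regular subsolution. The cost is coercive on the cone if and only if there is a strict subsolution. In that case exactly one solution lies above a strict subsolution, and it yields an optimal feedback. Two examples show that, with random coefficients, regular solutions need not be unique and their existence does not imply coercivity.
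\end{abstract}

\maketitle

\subsection*{Keywords:} BSDEs with jumps, comparison theorem, quasi-monotonicity, indefinite stochastic Riccati equation, cone constraint, mean-variance problem.
\subsection*{Mathematics Subject Classification (2020):} 60H10. 60J76. 93E20. 49N10. 91G10.

\section{Introduction}

Backward stochastic differential equations (BSDEs) with Lipschitz generators were solved by Pardoux and Peng \cite{PP}. The theory was extended to BSDEs with jumps (BSDEJs) by Tang and Li \cite{TL} and by Barles, Buckdahn and Pardoux \cite{BBP}. With jumps, comparison can fail even in dimension one. Sufficient conditions for scalar equations are given in \cite{BBP}, Royer \cite{Royer}, Quenez and Sulem \cite{QS}, and Geiss and Steinicke \cite{GS}.

For Brownian systems, Hu and Peng \cite{HP} characterized the comparison property by means of the viability theory of \cite{BQR}. Zhu \cite{Zhu} extended their result to a finite jump measure and generators continuous in time. Zhu's criterion is a differential inequality for the squared distance to an orthant, and it contains an unspecified constant. It is made fully explicit in \cite{Zhu} for scalar equations and for systems not coupled through the jump integrands. Hu, Shi and Xu \cite{HSX} gave explicit sufficient conditions which allow such a coupling, again for a finite jump measure.

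The motivation in \cite{HSX} comes from the stochastic Riccati equations of linear-quadratic (LQ) control. Without constraints and with definite weights, these were solved by Tang \cite{Tang} and, with jumps, by Zhang, Dong and Meng \cite{ZDM}. For indefinite weights and deterministic coefficients, Sun, Li and Yong \cite{SLY} proved that a strongly regular solution exists exactly when the cost is uniformly convex. For random coefficients, Du \cite{Du} obtained a solution from a strict subsolution, and Sun, Xiong and Yong \cite{SXY} obtained one from uniform convexity. Jumps were added by Ding, Wen, Xiong and Zhang \cite{DWXZ}, Ma and Meng \cite{MM}, and Ma, Liu and Meng \cite{MLM}. Degenerate problems are treated in \cite{ZYM}.

When the state is scalar and the control lies in a cone, Hu and Zhou \cite{HZ} found two decoupled Riccati equations. Jumps couple them, because the optimal state may then change sign; see Czichowsky and Schweizer \cite{CS}. The resulting stochastic Riccati equation with jumps (SREJ) was solved in \cite{HSX} for a finite jump measure and nonnegative weights, in two cases called standard and singular. Uniqueness was deduced there from the control problem, and a proof by BSDE methods was left as a challenge. Shi and Xu gave such a proof for a partially coupled system \cite{SX1}, and extended the model to regime switching \cite{SX2}. Tang, Li and Xiong \cite{TLX} solved the equations of a related game under additional structural conditions.

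This paper sharpens both parts of \cite{HSX}, for an arbitrary L\'evy measure. Our first main result, Theorem \ref{th:iff}, gives an explicit necessary and sufficient condition for comparison. It is a quasi-monotonicity condition of Kamke type, in which the states are ordered both before and after a jump. It allows any coupling through the jump integrands and needs no continuity in time.

Our second group of results concerns the SREJ with weights of any sign. Theorem \ref{th:exist} shows that a regular solution exists if and only if a regular subsolution does. This is the scalar-state form, with cones and jumps, of a statement conjectured in \cite[Section 3]{Du}. Theorem \ref{th:coercive} shows that the cost is coercive on the cone if and only if a strict subsolution exists. Coercivity covers the standard and singular cases, and it does not require the cone or the cost to be convex. Under it, we prove by comparison alone that only one solution lies above a strict subsolution (Theorem \ref{th:unique}), and we construct an optimal feedback (Theorem \ref{th:feedback}). The state is scalar throughout, so these results do not contain the matrix-valued ones cited above.

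One would like to say, as for deterministic coefficients, that the cost is coercive exactly when there is a regular solution, and that this solution is unique. Examples \ref{ex:two} and \ref{ex:none} disprove both assertions, even without jumps or constraints.

Several tools are borrowed. It\^o's formula for the squared positive part is used in \cite{HP,Zhu,HSX}, and the short-time expansion in Theorem \ref{th:iff} follows the idea of \cite{BCHMP}. The truncation of the control set is that of \cite{HSX}, and the passage to the limit adapts Kobylanski \cite{Ko}. Strict subsolutions come from \cite{Du}. The convex combinations in Theorem \ref{th:unique} are in the spirit of the $\theta$-method of \cite{BH}.

Section \ref{sec:comp} contains the comparison theorems. Section \ref{sec:LQ} treats the SREJ and the LQ problem, and Section \ref{sec:MV} gives an application to portfolio selection. Two lemmas are proved in Appendices \ref{appA} and \ref{appB}.

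\section{Comparison theorems for systems of BSDEJs}\label{sec:comp}

Fix $T>0$. Let $W$ be an $n$-dimensional Brownian motion. Let $N$ be an independent Poisson random measure on $\R_+\times\cE$ with intensity $\nu(\mathrm{d}e)\dd t$ and compensated version $\widetilde N$. Here $\cE$ is a Borel subset of $\R^d\setminus\{0\}$ and $\int(1\wedge|e|^2)\dd\nu<\infty$. The mass $\nu(\cE)$ may be infinite. We use the augmented natural filtration $(\mathcal F_t)$ and write $\E_t=\E[\,\cdot\mid\mathcal F_t]$. The norm of $L^2(\nu)$ is $\|\cdot\|_\nu$, and $\mathcal S^2$ is the space of adapted c\`adl\`ag processes with $\E\sup_t|Y_t|^2<\infty$. Inequalities and the operations $x^\pm$ act on vectors componentwise. Relations between integrands hold almost everywhere, and inside integrands we write $Y$ for $Y_-$. The constant $c$ may change from line to line.

An $\ell$-dimensional \emph{triple} $(Y,Z,\Phi)$ with \emph{driver} $h$ consists of an adapted c\`adl\`ag process $Y$ and predictable $Z,\Phi,h$ such that $\int_0^T(|h|+|Z|^2+\|\Phi\|_\nu^2)\dd t<\infty$ a.s. and
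\[
\mathrm{d}Y_{i,t}=-h_{i,t}\dd t+Z_{i,t}^\top\dd W_t+\int_\cE\Phi_{i,t}(e)\,\widetilde N(\mathrm{d}t,\mathrm{d}e),\qquad i=1,\dots,\ell.
\]
It is \emph{bounded} if $Y$ is bounded. At each atom $(t,e)$ of $N$ we have $Y_t=Y_{t-}+\Phi_t(e)$. So, for any Borel set $\mathcal K$, the compensation formula gives
\begin{equation}\label{jump}
(t,Y_t)\in\mathcal K\ \text{ for all $t$, a.s.}\quad\Longrightarrow\quad (t,Y_{t-}+\Phi_t(e))\in\mathcal K\quad \mathrm{d}\mathbb P\otimes\mathrm{d}t\otimes\mathrm{d}\nu\text{-a.e.}
\end{equation}

A \emph{Lipschitz generator} is a predictable map $f(t,y,z,\phi)\in\R^\ell$ that is uniformly Lipschitz in $(y,z,\phi)\in\R^\ell\times\R^{n\times\ell}\times L^2(\nu;\R^\ell)$ and satisfies $\E\int_0^T|f(t,0,0,0)|^2\dd t<\infty$. Let $\tau\in(0,T]$ and $\xi\in L^2(\mathcal F_\tau;\R^\ell)$. By \cite[Theorem 2.1]{BBP}, there is a unique triple on $[0,\tau]$ with driver $f(t,Y,Z,\Phi)$, $Y_\tau=\xi$, $Y\in\mathcal S^2$ and $\E\int_0^\tau(|Z|^2+\|\Phi\|_\nu^2)\dd t<\infty$. We call it the solution of the BSDEJ $(\xi,f)$. If $(Y',Z',\Phi')$ solves $(\xi',f')$, then It\^o's formula for $e^{ct}|Y_t-Y_t'|^2$ gives the usual estimate
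\begin{equation}\label{apriori}
|Y_t-Y'_t|^2\le c\,\E_t\Big[|\xi-\xi'|^2+\int_t^\tau|(f-f')(s,Y',Z',\Phi')|^2\dd s\Big].
\end{equation}

The first two theorems below are stated for a single triple, which in applications is the difference of the two being compared. With any triple we associate
\begin{equation}\label{defN}
\Psi=(Y+\Phi)^+-Y^+,\qquad
\cN=\Big(\sum_i\one_{\{Y_i>0\}}|Z_i|^2+\|\Psi\|_\nu^2\Big)^{1/2},\qquad
I_i=\int_\cE(Y_i+\Phi_i)^-\dd\nu .
\end{equation}
Since $|\Psi|\le|\Phi|$, the function $\Psi$ belongs to $L^2(\nu)$ even when $(Y+\Phi)^+$ does not.

\begin{lemma}\label{lem:ito}
The quantity $I_i$ is finite on $\{Y_i>0\}$, and
\begin{equation}\label{ito}
|Y_t^+|^2-\int_0^t\Big(\cN^2-2\sum_{i:\,Y_i>0}Y_i(h_i-I_i)\Big)\dd s
\end{equation}
is a local martingale.
\end{lemma}
\pf
For $x,u\in\R$ put $\mathsf B(x,u)=((x+u)^+)^2-(x^+)^2-2x^+u$. Then $0\le\mathsf B(x,u)\le u^2$, and expanding the square shows that
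\begin{equation}\label{identity}
\mathsf B(x,u)=\big((x+u)^+-x^+\big)^2+2x^+(x+u)^-.
\end{equation}
This proves the first assertion. The function $(x^+)^2$ has a Lipschitz derivative, so It\^o's formula applies to it \cite[Chapter IV, Theorems 70 and 71]{Protter}. Up to a local martingale, $(Y_i^+)^2$ is the time integral of
\begin{equation}\label{drift}
-2Y_i^+h_i+\one_{\{Y_i>0\}}|Z_i|^2+\int_\cE\mathsf B(Y_i,\Phi_i)\dd\nu .
\end{equation}
Now insert \eqref{identity} and sum over $i$.
\eof

\subsection{Bounded processes}

The following result allows a quadratic term when $Y^+$ is already known to be small.

\begin{theorem}\label{th:bounded}
Let $(Y,Z,\Phi)$ be a triple with $Y_T\le0$ and $Y^+$ bounded. Put $\beta(t)=\big\|\sup_{t\le s\le T}|Y_s^+|\big\|_{L^\infty}$. Suppose there are constants $c,\kappa\ge0$ with $4\sqrt\ell\,\kappa\beta(0)\le1$ such that, for every $i$,
\[
h_i\le I_i+c(\beta+\cN)+\kappa\cN^2\quad\text{on }\{Y_i>0\}.
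\]
Then $Y\le0$.
\end{theorem}
\pf
Since $\sum_iY_i^+\le\sqrt\ell\beta$, the integrand in \eqref{ito} is at least
\[
\tfrac12\cN^2-2\sqrt\ell\,c\beta(\beta+\cN)\ge-c'\beta^2
\]
for a constant $c'$. Thus $|Y_t^+|^2+c'\int_0^t\beta^2\dd s$ is a bounded submartingale, and $|Y_t^+|^2\le c'\int_t^T\beta^2\dd s$. By right continuity, $\beta(t)^2\le c'\int_t^T\beta^2\dd s$. Gronwall's lemma gives $\beta=0$.
\eof

\subsection{Square integrable processes}

\begin{theorem}\label{th:square}
Let $(Y,Z,\Phi)$ be a triple with $Y_T\le0$ and $Y^+\in\mathcal S^2$. Suppose that, for some constant $c$ and every $i$,
\begin{equation}\label{condsq}
h_i\le I_i+c(|Y^+|+\cN)\quad\text{on }\{Y_i>0\}.
\end{equation}
Then $Y\le0$.
\end{theorem}
\pf
The integrand in \eqref{ito} is at least $-c'|Y^+|^2$ for a constant $c'$. So $e^{c't}|Y_t^+|^2$ is a local submartingale dominated by an integrable variable, hence a submartingale. It is nonnegative and vanishes at $T$, so it vanishes identically.
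\eof

\begin{remark}
On $\{Y_i>0\}$ we have
\begin{equation}\label{split}
\Phi_i=\Psi_i-(Y_i+\Phi_i)^- .
\end{equation}
If $\nu(\cE)<\infty$, it follows that $\int\Phi_i^+\dd\nu\le c\cN$ and $\int|\Phi_i|\dd\nu\le I_i+c\cN$ there. Also $\int(Y_j+\Phi_j)^+\dd\nu\le c(|Y^+|+\cN)$ for every $j$. Hence the hypotheses of \cite[Theorems 2.1 and 2.2]{HSX} imply \eqref{condsq} for the difference of the two solutions. Theorem \ref{th:square} therefore contains both results, without the boundedness required in the first or the Lipschitz conditions added in the second.
\end{remark}

We now characterize the comparison property. Call $(y,z,\phi)$ and $(\ol y,\ol z,\ol\phi)$ an \emph{$i$-contact pair} if
\[
y\le\ol y,\qquad y+\phi\le\ol y+\ol\phi\quad\nu\text{-a.e.},\qquad y_i=\ol y_i,\qquad z_i=\ol z_i .
\]
For such a pair $\ol\phi_i-\phi_i\ge0$, so its integral is well defined in $[0,\infty]$.

\begin{theorem}\label{th:iff}
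For Lipschitz generators $f$ and $\ol f$, the following are equivalent.
\begin{enumerate}
\item For every $\tau\in(0,T]$ and all $\xi\le\ol\xi$ in $L^2(\mathcal F_\tau;\R^\ell)$, the solutions of $(\xi,f)$ and $(\ol\xi,\ol f)$ satisfy $Y\le\ol Y$ on $[0,\tau]$.
\item Outside a $\mathrm{d}\mathbb P\otimes\mathrm{d}t$-null set, for every $i$ and every $i$-contact pair,
\begin{equation}\label{kamke}
f_i(t,y,z,\phi)-\ol f_i(t,\ol y,\ol z,\ol\phi)\le\int_\cE(\ol\phi_i-\phi_i)\dd\nu .
\end{equation}
\end{enumerate}
\end{theorem}
\pf
Assume (2). Let $(\delta Y,\delta Z,\delta\Phi)=(Y-\ol Y,Z-\ol Z,\Phi-\ol\Phi)$, and form $\Psi,\cN,I_i$ from this triple. On $\{\delta Y_i>0\}$ put $y'=Y-\delta Y^+$ and $\phi'=\Phi-\Psi$. Let $z'$ be $Z$ with its $i$-th column replaced by $\ol Z_i$. Then
\[
y'=Y\wedge\ol Y,\qquad y'+\phi'=(Y+\Phi)\wedge(\ol Y+\ol\Phi),\qquad \ol\Phi_i-\phi_i'=(\delta Y_i+\delta\Phi_i)^- .
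\]
So $(y',z',\phi')$ and $(\ol Y,\ol Z,\ol\Phi)$ form an $i$-contact pair. By \eqref{kamke} and the Lipschitz property of $f$,
\[
f_i(t,Y,Z,\Phi)-\ol f_i(t,\ol Y,\ol Z,\ol\Phi)\le I_i+c\big(|\delta Y^+|+|\delta Z_i|+\|\Psi\|_\nu\big).
\]
Theorem \ref{th:square} on $[0,\tau]$ gives (1).

Assume (1). First fix an $i$-contact pair with
\begin{equation}\label{strictpair}
y_j<\ol y_j\ \text{ for all }j\ne i,\qquad \alpha:=\int_\cE(\ol\phi_i-\phi_i)\dd\nu<\infty .
\end{equation}
Fix $t<T$ and let $\tau=t+\ep\le T$. For $s\ge t$ put
\[
X_s=y+z^\top(W_s-W_t)+\int_t^s\!\!\int_\cE\phi\dd\widetilde N .
\]
Define $\ol X$ in the same way, and let $\eta=(X_\tau-\ol X_\tau)^+$. We claim that
\begin{equation}\label{eta}
\eta_i\le\alpha\ep,\qquad \E|\eta|^2=o(\ep)\quad\text{as }\ep\downarrow0.
\end{equation}
The process $X_i-\ol X_i$ starts at zero and is the sum of $\alpha(s-t)$ and of nonpositive jumps. This gives the first assertion. For $j\ne i$, apply \eqref{drift} to $X_j-\ol X_j$, whose driver is zero. The resulting expression is bounded by $|z_j-\ol z_j|^2+\|\phi_j-\ol\phi_j\|_\nu^2$. As $s\downarrow t$, it tends a.s. to
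\[
\int_\cE\mathsf B(y_j-\ol y_j,\phi_j-\ol\phi_j)\dd\nu=\int_\cE\big((y_j+\phi_j-\ol y_j-\ol\phi_j)^+\big)^2\dd\nu=0 .
\]
Localization and dominated convergence give $\E\eta_j^2=o(\ep)$. This proves \eqref{eta}.

Let $(Y,Z,\Phi)$ solve $(X_\tau-\eta,f)$, and put
\[
d_\ep=\sup_{t\le s\le\tau}\E|Y_s-X_s|^2+\E\int_t^\tau\big(|Z-z|^2+\|\Phi-\phi\|_\nu^2\big)\dd s .
\]
The It\^o isometry, applied to the equation for $Y-X$, gives
\[
d_\ep\le4\E|\eta|^2+4\ep\,\E\int_t^\tau|f(s,Y,Z,\Phi)|^2\dd s\le o(\ep)+c\ep d_\ep .
\]
Thus $d_\ep=o(\ep)$. Since $\E|X_s-y|^2\le c\ep$ on $[t,\tau]$, it follows that
\[
\E\int_t^\tau|f(s,Y,Z,\Phi)-f(s,y,z,\phi)|\dd s\le c\sqrt{\ep d_\ep}+c\ep^{3/2}=o(\ep).
\]
The same estimate holds for the solution of $(\ol X_\tau,\ol f)$. Write $\Delta_s=f_i(s,y,z,\phi)-\ol f_i(s,\ol y,\ol z,\ol\phi)$. As $X_\tau-\eta\le\ol X_\tau$, property (1) gives
\[
0\ge Y_{i,t}-\ol Y_{i,t}\ge-\alpha\ep+\E_t\int_t^{t+\ep}\Delta_s\dd s+r_\ep,\qquad \E|r_\ep|=o(\ep).
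\]
Almost every $t$ is a Lebesgue point of the map $s\mapsto\Delta_s\in L^1(\Omega)$. Dividing by $\ep$, we obtain $\Delta_t\le\alpha$ a.s. for every such $t$.

The pairs satisfying \eqref{strictpair}, with $\alpha$ as an additional coordinate, form a subset of a separable metric space. Both sides of \eqref{kamke} are continuous on this subset, so one null set serves for all these pairs. For a general contact pair with $\alpha<\infty$, replace $y_j$ by $y_j-1/k$ for $j\ne i$ and let $k\to\infty$. If $\alpha=\infty$ there is nothing to prove.
\eof

\begin{remark}
If $f=\ol f$, condition \eqref{kamke} forces $f_i$ to depend on $z$ through $z_i$ only. It does not force the $L^1(\nu)$ bounds of \cite[Remark 2.3]{HSX}. For example, let $\nu$ be Lebesgue measure on $(0,1)$. Then $f=\ol f=(\|(y_2+\phi_2)^+\|_\nu,0)$ satisfies \eqref{kamke} and violates those bounds.
\end{remark}

\section{An indefinite LQ control problem with jumps and its Riccati system}\label{sec:LQ}

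\subsection{The cone-constrained problem}

Let $\Pi\subseteq\R^m$ be a nonempty closed cone, not necessarily convex. Let $\cU$ be the set of predictable $\Pi$-valued processes with $\E\int_0^T|u|^2\dd s<\infty$. The scalar state starts from $X_t=x$ and obeys
\begin{equation}\label{state}
\mathrm{d}X=(AX+B^\top u)\dd s+(CX+Du)^\top\dd W+\int_\cE\big(E(e)X_-+F(e)^\top u\big)\widetilde N(\mathrm{d}s,\mathrm{d}e).
\end{equation}
The cost and the value are
\[
J(t,x;u)=\E_t\Big[\int_t^T\big(QX^2+2XS^\top u+u^\top Ru\big)\dd s+GX_T^2\Big],\qquad V(t,x)=\essinf_{u\in\cU}J(t,x;u).
\]
The following assumption is in force from now on. It contains no sign condition.

\begin{assumption}\label{assu}
The processes $A,B,C,D,Q,S,R$ are predictable and bounded, and $R$ is symmetric. The variable $G$ is $\mathcal F_T$-measurable and bounded. The fields $E,F$ are predictable, and $|E_t(e)|+|F_t(e)|\le\rho(e)$ for some $\rho\in L^2(\nu)$.
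\end{assumption}

Write $\|u\|_t^2=\E_t\int_t^T|u|^2\dd s$. For $u\in\cU$, the usual estimate for \eqref{state} reads $\E_t\sup_{s\ge t}X_s^2\le c(x^2+\|u\|_t^2)$.

\begin{definition}
The cost is \emph{coercive}, with constant $\delta>0$, if $J(0,0;u)\ge\delta\|u\|_0^2$ for all $u\in\cU$.
\end{definition}

For $\Pi=\R^m$ this is uniform convexity. In general it does not imply convexity: take $\Pi=\R_+^2$, $R=\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$ and all other weights zero.

Applying coercivity to $\one_O\one_{(t,T]}u$ with $O\in\mathcal F_t$ gives $J(t,0;u)\ge\delta\|u\|_t^2$. Since the state is linear in $(x,u)$, we deduce that
\begin{equation}\label{lowerJ}
J(t,x;u)\ge\delta\|u\|_t^2-c|x|\big(|x|+\|u\|_t\big).
\end{equation}

\subsection{The coupled SREJ and its subsolutions}

Put $\sigma_1=1$, $\sigma_2=-1$ and $w_i=E+\sigma_iF^\top v$. For $i\in\{1,2\}$, let $j=3-i$. The functions
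\[
a(w)=((1+w)^+)^2-1-2w,\qquad b(w)=((1+w)^-)^2
\]
are nonnegative and satisfy $a(w)+b(w)=w^2$. For $\Theta=(P,\Lambda,\Gamma)$ define
\begin{align*}
L_i(v,\Theta)&=P_i\big[2(A+\sigma_iB^\top v)+|C+\sigma_iDv|^2\big]+2\Lambda_i^\top(C+\sigma_iDv)\\
&\qquad+\int_\cE\big[(P_i+\Gamma_i)a(w_i)+(P_j+\Gamma_j)b(w_i)+2\Gamma_iw_i\big]\dd\nu,\\
g_i(v,\Theta)&=Q+2\sigma_iS^\top v+v^\top Rv+L_i(v,\Theta),\qquad g_i^*(\Theta)=\inf_{v\in\Pi}g_i(v,\Theta).
\end{align*}
Note that $L_i$ is linear in $\Theta$. The SREJ is
\begin{equation}\label{SRE}
\mathrm{d}P_i=-g_i^*(\Theta)\dd t+\Lambda_i^\top\dd W+\int_\cE\Gamma_i(e)\,\widetilde N(\mathrm{d}t,\mathrm{d}e),\qquad P_{i,T}=G,\quad i=1,2.
\end{equation}
For finite $\nu$ this is the equation of \cite{HSX} without its sign constraints. The leading part of $g_i$ for large $v$ is
\[
K_i(v,\Theta)=v^\top Rv+P_i|Dv|^2+\int_\cE\big[(P_1+\Gamma_1)((F^\top v)^+)^2+(P_2+\Gamma_2)((F^\top v)^-)^2\big]\dd\nu .
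\]

\begin{definition}
Let $\Theta=(P,\Lambda,\Gamma)$ be a bounded two-dimensional triple with driver $h$.
\begin{enumerate}
\item It is a \emph{solution} if it satisfies \eqref{SRE}.
\item It is a \emph{subsolution} with \emph{margin} $\delta\ge0$ if $P_{i,T}\le G$ and $h_i\le g_i(v,\Theta)-\delta|v|^2$ for all $v\in\Pi$ and $i=1,2$. A subsolution is \emph{strict} if it has a positive margin.
\item It is \emph{regular} if, for some constant $\delta>0$, $K_i(v,\Theta)\ge\delta|v|^2$ for all $v\in\Pi$ and $i=1,2$.
\end{enumerate}
A solution is \emph{maximal} if $P\ge P'$ for every subsolution $(P',\Lambda',\Gamma')$.
\end{definition}

Without constraints or jumps, regularity means that $R+PD^\top D$ is uniformly positive definite. This is called strong regularity in \cite{SLY}. By \eqref{jump}, $|P|\le M$ implies $|P+\Gamma|\le M$. Likewise, for bounded triples,
\begin{equation}\label{mono}
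P\le P'\quad\Longrightarrow\quad P+\Gamma\le P'+\Gamma'\quad\text{and}\quad K_i(v,\Theta)\le K_i(v,\Theta').
\end{equation}

\begin{lemma}\label{lem:growth}
Let $\Theta$ be a triple with $|P|\le M$, and put $\gamma_i=\int|\Gamma_i|\rho\dd\nu$.
\begin{enumerate}
\item For every $\ep>0$ and $v\in\R^m$,
\begin{equation}\label{growth}
|g_i(v,\Theta)-K_i(v,\Theta)|\le\ep|v|^2+c_{\ep,M}\big(1+|\Lambda_i|^2+\gamma_i^2\big).
\end{equation}
\item We have $g_i(0,\Theta)\le c_M(1+|\Lambda_i|+\gamma_i)$. If $h_i\le g_i(0,\Theta)$, then
\begin{equation}\label{energy}
\E\int_0^T\big(|\Lambda_i|^2+\|\Gamma_i\|_\nu^2+\gamma_i^2\big)\dd t\le c_M .
\end{equation}
\item A subsolution with margin $\delta\ge0$ satisfies $K_i(v,\Theta)\ge\delta|v|^2$ on $\Pi$. In particular, strict subsolutions are regular.
\end{enumerate}
\end{lemma}
\pf
(1) We have $|a(w)-(w^+)^2|=|b(w)-(w^-)^2|\le w^2\wedge2|w|$. With $r=1+|v|$,
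\[
\int_\cE\big(w_i^2\wedge2|w_i|\big)\dd\nu\le r^2\int_\cE\Big(\rho^2\wedge\frac{2\rho}r\Big)\dd\nu=o(r^2)\quad\text{as }r\to\infty .
\]
Replacing $(w_i^\pm)^2$ by $((\sigma_iF^\top v)^\pm)^2$ changes it by at most $2r\rho^2$. The other terms of $g_i-K_i$ are bounded by $c_Mr(1+|\Lambda_i|+\gamma_i)$. Young's inequality gives \eqref{growth}.

(2) The first bound is immediate, and $\gamma_i\le\|\rho\|_\nu\|\Gamma_i\|_\nu$. Since $0\le P_i+M\le2M$, the drift of the bounded process $(P_i+M)^2$ is
\[
-2(P_i+M)h_i+|\Lambda_i|^2+\|\Gamma_i\|_\nu^2\ge\tfrac12\big(|\Lambda_i|^2+\|\Gamma_i\|_\nu^2\big)-c_M .
\]
Localize and take expectations.

(3) Apply the subsolution inequality and \eqref{growth} to $\lambda v$, and divide by $\lambda^2$. Let $\lambda\to\infty$, then $\ep\to0$.
\eof

The next estimate connects \eqref{SRE} with Theorem \ref{th:bounded}.

\begin{lemma}\label{lem:L}
There is a constant $c_0\ge1$ such that, for every bounded two-dimensional triple $(Y,Z,\Phi)$ and every $v\in\R^m$,
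\[
L_i\big(v,(Y,Z,\Phi)\big)\le I_i+c_0(1+|v|^2)\beta+c_0(1+|v|)\cN\quad\text{on }\{Y_i>0\}.
\]
Here $I_i,\cN$ are given by \eqref{defN}, and $\beta$ is as in Theorem \ref{th:bounded}.
\end{lemma}
\pf
The terms outside the integral obey the bound because $0<Y_i\le\beta$ and $|Z_i|\le\cN$. By \eqref{split}, the integrand equals
\[
(Y_i+\Phi_i)^+a(w_i)+(Y_j+\Phi_j)b(w_i)+2\Psi_iw_i-(Y_i+\Phi_i)^-\big(a(w_i)+2w_i\big).
\]
By \eqref{jump}, both components of $Y+\Phi$ are at most $\beta$. Also $a(w)+2w\ge-1$. So the integrand is at most $\beta w_i^2+2|\Psi_i||w_i|+(Y_i+\Phi_i)^-$. Finally, $\|w_i\|_\nu\le(1+|v|)\|\rho\|_\nu$.
\eof

The link with the control problem is the following identity, proved in Appendix \ref{appA}.

\begin{lemma}\label{lem:verif}
Let $\Theta$ be a bounded triple with driver $h$. Let $u$ be predictable with $\int_0^T|u|^2\dd s<\infty$ a.s., and let $X$ solve \eqref{state}. Put $\cV=P_1(X^+)^2+P_2(X^-)^2$ and
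\[
\cD=\begin{cases}X_-^2\big(g_i(u/|X_-|,\Theta)-h_i\big)&\text{if }\sigma_iX_->0,\\ K_2(u,\Theta)&\text{if }X_-=0.\end{cases}
\]
Then $\cV+\int_t^\cdot(QX^2+2XS^\top u+u^\top Ru-\cD)\dd s$ is a local martingale on $[t,T]$. If $u\in\cU$ and $\cD\ge0$, then
\begin{equation}\label{verif}
J(t,x;u)=P_{1,t}(x^+)^2+P_{2,t}(x^-)^2+\E_t\Big[\int_t^T\cD\dd s+GX_T^2-\cV_T\Big].
\end{equation}
\end{lemma}

For a subsolution with margin $\delta$ and a $\Pi$-valued control, Lemma \ref{lem:growth}(3) shows that $\cD\ge\delta|u|^2$. Hence
\begin{equation}\label{subJ}
J(t,x;u)\ge P_{1,t}(x^+)^2+P_{2,t}(x^-)^2+\delta\|u\|_t^2,\qquad u\in\cU .
\end{equation}
We shall use feedback controls
\begin{equation}\label{feedback}
u=v_1X_-^++v_2X_-^-,
\end{equation}
where $v_1,v_2$ are predictable, $\Pi$-valued and a.s. square integrable in time. Equation \eqref{state} is then driven by two semimartingales, with the Lipschitz coefficients $x^+$ and $x^-$. So it has a unique solution \cite[Chapter V, Theorem 7]{Protter}. If $v_1,v_2$ are bounded, then $u\in\cU$. Since $g_i$ is continuous in $v$, its minimizers over a closed set can be chosen predictably whenever they exist \cite[Theorem 14.37]{RW}.

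\subsection{Existence of solutions}

\begin{theorem}[Existence]\label{th:exist}
The SREJ \eqref{SRE} has a regular solution if and only if it has a regular subsolution. In that case it has a maximal solution $\Theta$. This solution is regular, and
\[
V(t,x)=P_{1,t}(x^+)^2+P_{2,t}(x^-)^2 .
\]
\end{theorem}

The proof uses two lemmas on the truncated generators
\[
g_i^k(\Theta)=\min_{v\in\Pi,\ |v|\le k}g_i(v,\Theta),\qquad k=0,1,2,\dots
\]

\begin{lemma}\label{lem:trunc}
For each $k$ there is a bounded triple $\Theta^k$ with driver $g^k(\Theta^k)$ and $P_T^k=(G,G)$. It has the following properties.
\begin{enumerate}
\item Every bounded triple $\Theta$ with $h\le g^k(\Theta)$ and $P_T\le(G,G)$ satisfies $P\le P^k$. In particular, $P^k$ decreases in $k$ and lies above every subsolution.
\item For each $(t,x)$ there is $u^k\in\cU$ with $J(t,x;u^k)=P_{1,t}^k(x^+)^2+P_{2,t}^k(x^-)^2$.
\end{enumerate}
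\end{lemma}
\pf
Let $U=(U_1,U_2)$ be a bounded predictable field. In the definition of $g_i^k$, replace the factors $P_i+\Gamma_i$ and $P_j+\Gamma_j$ in front of $a$ and $b$ by $U_i$ and $U_j$. The result is a Lipschitz generator which is bounded at the origin, with a Lipschitz constant independent of $U$. By \eqref{apriori}, its solution $\Theta^U$ with terminal value $(G,G)$ is bounded. Put $\|U\|_\lambda=\esssup e^{\lambda t}|U_t(e)|$. Again by \eqref{apriori},
\[
|P_t^U-P_t^{U'}|^2\le\frac{c_k}{2\lambda}e^{-2\lambda t}\|U-U'\|_\lambda^2 .
\]
By \eqref{jump}, the map $U\mapsto P_-^U+\Gamma^U$ is a contraction for large $\lambda$. Its fixed point gives $\Theta^k$.

In (1), the $i$-th driver of $\Theta-\Theta^k$ is at most $\max_{|v|\le k}L_i(v,\Theta-\Theta^k)$. Apply Lemma \ref{lem:L} and Theorem \ref{th:bounded} with $\kappa=0$. For (2), use \eqref{feedback} with $v_i$ attaining the minimum in $g_i^k(\Theta^k)$. Then $\cD=0$ in \eqref{verif}.
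\eof

\begin{lemma}\label{lem:limit}
Suppose that the $P^k$ are bounded below uniformly in $k$, and that the $\Theta^k$ are regular with a common constant. Then $\lim_kP^k$ is the first component of a regular solution.
\end{lemma}

The proof of Lemma \ref{lem:limit} is given in Appendix \ref{appB}.

\medskip
\noindent\textbf{Proof of Theorem \ref{th:exist}.}
A solution is a subsolution, which gives one implication. Conversely, let $\ul\Theta$ be a regular subsolution. Lemma \ref{lem:trunc}(1) gives $P^k\ge\ul P$. By \eqref{mono}, the hypotheses of Lemma \ref{lem:limit} hold, so $P=\lim P^k$ defines a regular solution. It is maximal by Lemma \ref{lem:trunc}(1). The lower bound for $V$ is \eqref{subJ}. The upper bound follows from Lemma \ref{lem:trunc}(2) on letting $k\to\infty$.
\eof

The next theorem produces a regular solution from coercivity alone.

\begin{theorem}[Coercive case]\label{th:coercive}
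The following are equivalent.
\begin{enumerate}
\item The cost is coercive.
\item For some $\delta>0$, the SREJ with $R-\delta\,\Id$ in place of $R$ has a regular solution.
\item The SREJ \eqref{SRE} has a strict subsolution.
\end{enumerate}
When they hold, \eqref{SRE} has a regular maximal solution.
\end{theorem}
\pf
A solution as in (2) is a subsolution of \eqref{SRE} with margin $\delta$, so (2) implies (3). By \eqref{subJ} with $t=x=0$, (3) implies (1). The last assertion follows from (3), Lemma \ref{lem:growth}(3) and Theorem \ref{th:exist}.

Assume (1), with constant $3\delta$. Let $\widetilde\Theta^k$, with driver $\widetilde h^k$, be the triples of Lemma \ref{lem:trunc} for the weight $R-2\delta\,\Id$. We keep the symbols $J,g_i,K_i$ for the original weight $R$. By Lemma \ref{lem:trunc}(2) and \eqref{lowerJ}, there are controls $u^k\in\cU$ with
\[
\widetilde P_{i,t}^k=J(t,\sigma_i;u^k)-2\delta\|u^k\|_t^2\ge\delta\|u^k\|_t^2-c(1+\|u^k\|_t)\ge-c .
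\]
Also $\widetilde P^k\le\widetilde P^0$. Thus the $\widetilde P^k$ are uniformly bounded, and \eqref{energy} holds uniformly in $k$.

We claim that
\begin{equation}\label{claim}
K_i(v,\widetilde\Theta^k)\ge2\delta|v|^2\qquad\text{for all }k\text{ and all }v\in\Pi .
\end{equation}
Fix $v\in\Pi$. By \eqref{mono}, the left side decreases in $k$ to a bounded predictable process $\widetilde K_i$. Let $O$ be a predictable set, let $\lambda>0$, and let $k\ge\lambda|v|$. Then
\[
\widetilde h_i^k\le g_i(\lambda v\one_O,\widetilde\Theta^k)-2\delta\lambda^2|v|^2\one_O,
\qquad
\E\int_0^T\widetilde h_i^k\dd t=\widetilde P_{i,0}^k-\E G\ge-c .
\]
Together with \eqref{growth} and \eqref{energy}, this gives
\[
\lambda^2\,\E\int_0^T\one_O\big(K_i(v,\widetilde\Theta^k)-(2\delta-\ep)|v|^2\big)\dd t\ge-c_\ep ,
\]
where $c_\ep$ depends on neither $k$ nor $\lambda$. Let $k\to\infty$, then $\lambda\to\infty$, then $\ep\to0$. Since $O$ is arbitrary, $\widetilde K_i\ge2\delta|v|^2$. This proves \eqref{claim} on a countable dense subset of $\Pi$, and hence on $\Pi$ by continuity.

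Now let $\widehat\Theta^k$ be the triples of Lemma \ref{lem:trunc} for the weight $R-\delta\,\Id$. Part (1) of that lemma gives $\widehat P^k\ge\widetilde P^k$. By \eqref{mono} and \eqref{claim},
\[
K_i(v,\widehat\Theta^k)-\delta|v|^2\ge\delta|v|^2,\qquad v\in\Pi .
\]
So Lemma \ref{lem:limit} applies with the weight $R-\delta\,\Id$, and (2) follows.
\eof

\subsection{Uniqueness and solution of the LQ problem}

The proof of the next theorem makes no use of the control problem.

\begin{theorem}[Uniqueness]\label{th:unique}
Let $\ol\Theta$ be a solution with $\ol P\ge\ul P$ for some strict subsolution $\ul\Theta$. Then $\ol\Theta$ is maximal. In particular, at most one solution lies above a strict subsolution.
\end{theorem}
\pf
Let $\delta>0$ be a margin of $\ul\Theta$, and let $\Theta$ be any subsolution. Choose $M>0$ with $|P-\ul P|\le M$. Since $g_i$ is affine in $\Theta$, the triple
\[
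\Theta^\theta=(1-\theta)\Theta+\theta\ul\Theta,\qquad 0<\theta\le1,
\]
is a subsolution with margin $\theta\delta$. Form $\beta,\cN,I_i$ from the triple $\Theta^\theta-\ol\Theta$, and let $h$ be its driver. Then
\[
h_i\le\sup_{v\in\Pi}\big(L_i(v,\Theta^\theta-\ol\Theta)-\theta\delta|v|^2\big).
\]
Put $c_1=\delta/(3c_0^2)$, and suppose that $\beta(0)\le c_1\theta$. Then $c_0\beta\le\theta\delta/2$. On $\{P_i^\theta>\ol P_i\}$, Lemma \ref{lem:L} gives
\[
h_i\le I_i+c_0(\beta+\cN)+\sup_v\Big(c_0\cN|v|-\frac{\theta\delta}2|v|^2\Big)\le I_i+c_0(\beta+\cN)+\kappa\cN^2,\qquad\kappa=\frac{c_0^2}{2\theta\delta}.
\]
Moreover $4\sqrt2\,\kappa\beta(0)\le2\sqrt2/3<1$. Theorem \ref{th:bounded} therefore yields $P^\theta\le\ol P$.

Now suppose that $P^{\theta'}\le\ol P$, and take $\theta=\theta'M/(M+c_1)$. For this $\theta$ we have $\beta(0)\le(\theta'-\theta)M=c_1\theta$, so $P^\theta\le\ol P$. The inequality holds for $\theta'=1$ by hypothesis. By induction it holds along a sequence tending to zero, and hence $P\le\ol P$.

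Two maximal solutions have the same first component, which determines the other two.
\eof

\begin{theorem}[Optimal feedback]\label{th:feedback}
Suppose that the cost is coercive, and let $\Theta$ be the maximal solution. Then $g_i(\cdot,\Theta)$ has a predictable minimizer $v_i$ over $\Pi$. For any such choice and any $(t,x)$, the feedback \eqref{feedback} belongs to $\cU$ and is optimal.
\end{theorem}
\pf
By regularity and \eqref{growth}, the infimum is attained, and every minimizer satisfies $|v_i|^2\le c(1+|\Lambda_i|^2+\gamma_i^2)$. So the feedback $u$ is well defined, and $\cD=0$ along it.

Let $\ul\Theta$ be a subsolution with margin $\delta>0$. By maximality, $\ul P\le P$. Apply Lemma \ref{lem:verif} to $\Theta$ and to $\ul\Theta$ along the same state, and subtract. We find that $\cV-\ul\cV+\int_t^\cdot\ul\cD\dd s$ is a nonnegative local martingale. Since $\ul\cD\ge\delta|u|^2$,
\[
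\delta\|u\|_t^2\le\cV_t-\ul\cV_t\le cx^2 .
\]
Thus $u\in\cU$, and \eqref{verif} gives $J(t,x;u)=V(t,x)$.
\eof

The first two parts of the following corollary extend \cite[Theorems 3.1--3.4]{HSX} to infinitely many jumps.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item Suppose that $\left(\begin{smallmatrix}R&S\\S^\top&Q\end{smallmatrix}\right)\ge0$, $G\ge0$ and $R\ge\delta\,\Id$ for some $\delta>0$. Then the cost is coercive, and the maximal solution is the unique nonnegative solution.
\item Suppose that $\left(\begin{smallmatrix}R&S\\S^\top&Q\end{smallmatrix}\right)\ge0$, $G\ge\delta$ and $D^\top D+\int FF^\top\dd\nu\ge\delta\,\Id$ for some $\delta>0$. Then the cost is coercive, and the maximal solution is the unique uniformly positive solution.
\item If all coefficients are deterministic, then the cost is coercive if and only if a regular solution exists.
\end{enumerate}
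\end{corollary}
\pf
Put $m_i(v)=2(A+\sigma_iB^\top v)+|C+\sigma_iDv|^2+\|w_i\|_\nu^2$, so that $m_i(v)\le c_2(1+|v|^2)$ for a constant $c_2>0$. Adding a deterministic function $p$ to both components of $P$ adds $p\,m_i(v)$ to $g_i$.

We start with an observation. Let $\Theta$ be a subsolution such that, for some constants $\delta',r>0$,
\begin{equation}\label{gap}
g_i(v,\Theta)-h_i\ge\delta'|v|^2\qquad\text{for }v\in\Pi,\ |v|\ge r .
\end{equation}
Take $\lambda=(c_2+1)(1+r^2)$ and $p=\eta e^{\lambda(T-t)}$, with $\eta>0$ so small that $(c_2+1)p\le\delta'$. Treating $|v|\le r$ and $|v|\ge r$ separately, we get
\[
g_i(v,\Theta)-h_i+\lambda p\ge(c_2+1)p(1+|v|^2)\ge p\,m_i(v)+\eta|v|^2 .
\]
Thus $(P-(p,p),\Lambda,\Gamma)$ is a strict subsolution lying below $\Theta$.

In (1), the zero triple is a subsolution satisfying \eqref{gap}. So the cost is coercive, the maximal solution is nonnegative, and every nonnegative solution lies above a strict subsolution. Apply Theorem \ref{th:unique}.

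In (2), we have $m_i(v)\ge\frac\delta2|v|^2-\lambda$ for some constant $\lambda>0$. Hence $P_1=P_2=\eta e^{-\lambda(T-t)}$ is a strict subsolution for every $\eta\in(0,\delta]$. Apply Theorems \ref{th:coercive} and \ref{th:unique}.

In (3), one implication is contained in Theorem \ref{th:coercive}. For the other, suppose that a regular solution exists. The iteration in Lemma \ref{lem:trunc} preserves deterministic fields, so the maximal solution $\lim P^k$ is deterministic and has $\Lambda=0$, $\Gamma=0$. It is regular and $h_i\le g_i(0,\Theta)\le c$. So \eqref{growth} gives \eqref{gap}, and a strict subsolution exists.
\eof

\subsection{Two counterexamples}

Take $m=n=1$, $\Pi=\R$, $D=1$ and $A=B=C=E=F=Q=S=0$. Then $\mathrm{d}X=u\dd W$. For regular triples with $P_1=P_2=P$ and $\Gamma=0$, equation \eqref{SRE} becomes
\begin{equation}\label{simple}
\mathrm{d}P=\frac{\Lambda^2}{R+P}\dd t+\Lambda\dd W,\qquad P_T=G .
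\end{equation}
Fix $\xi_0>0$. The process $\xi_0+\int_0^t(T-s)^{-1}\dd s+\int_0^t(T-s)^{-1/2}\dd W_s$ is a Brownian motion with unit drift, run with the clock $\log(T/(T-t))$. It therefore leaves $(0,2\xi_0)$ at a time $\tau<T$. Let $\Xi$ be the process stopped at $\tau$, and put $\zeta_t=(T-t)^{-1/2}\one_{\{t\le\tau\}}$. Thus $\mathrm{d}\Xi=\zeta^2\dd t+\zeta\dd W$. Choose the bounded weights
\[
R=1-\Xi,\qquad G=\Xi_T\in\{0,2\xi_0\}.
\]
Then $(P,\Lambda)=(\Xi,\zeta)$ is a regular solution of \eqref{simple}, with $R+P=1$. We shall use the operator $\mathcal Af=\frac12f''-f'+f$, which satisfies $\mathcal A(e^x\phi)=\frac12e^x(\phi''+\phi)$.

\begin{example}[A coercive problem with two regular solutions]\label{ex:two}
Let $\xi_0=\pi$ and $\chi(x)=e^x(1-\cos x)$. Then $\chi(0)=\chi(2\pi)=0$ and $\mathcal A\chi=\frac12e^x$. The process $\ul P=\Xi+\ep\chi(\Xi)$ has terminal value $G$. By It\^o's formula, it is a subsolution with margin $\delta\in[0,1)$ provided that
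\[
1+\ep\chi'+\frac\ep2\chi''-\frac{(1+\ep\chi')^2}{1+\ep\chi-\delta}\ge0\quad\text{on }[0,2\pi].
\]
For $\delta=0$ the left side is $\ep\mathcal A\chi+O(\ep^2)$, uniformly on the interval. It is therefore bounded away from zero for a fixed small $\ep>0$, and remains positive for small $\delta>0$.

By Theorem \ref{th:coercive}, the cost is coercive and there is a regular maximal solution. Its initial value is at least $\ul P_0=\pi+2\ep e^\pi>\Xi_0$. So it differs from the regular solution $\Xi$.
\end{example}

\begin{example}[A regular solution without an optimal control]\label{ex:none}
Let $\xi_0=\pi/2$. By \eqref{verif},
\begin{equation}\label{square}
J(0,1;u)=\frac\pi2+\E\int_0^T(u+\zeta X)^2\dd t,\qquad u\in\cU .
\end{equation}
For $\ep\ge0$, consider the feedback $u=-\zeta(1+\ep\cos\Xi)X$ and the function $f_\ep(x)=e^x(\sin x+\ep\sin^2x)$, which is nonnegative on $[0,\pi]$. The drift of $X^2f_\ep(\Xi)$ is $\zeta^2X^2$ times the value at $\Xi$ of
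\[
\mathcal Af_\ep+2\ep(f_\ep-f_\ep')\cos x+\ep^2f_\ep\cos^2x=-\frac\ep2e^x(1+\cos^2x)+O(\ep^2).
\]
For small $\ep>0$ this is at most $-\ep/4$. It follows that $\E\int_0^T\zeta^2X^2\dd t\le4f_\ep(\pi/2)/\ep$. So $u\in\cU$, and the expectation in \eqref{square} is $O(\ep)$. Hence $V(0,1)=\pi/2$.

By \eqref{square}, an optimal control would satisfy $u=-\zeta X$ with $X\in\mathcal S^2$. The computation above with $\ep=0$ would then make $X^2f_0(\Xi)$ a martingale. This is impossible, since it starts at $e^{\pi/2}$ and ends at $0$. So no optimal control exists, and by Theorem \ref{th:feedback} the cost is not coercive.
\end{example}

\begin{remark}
Du \cite[Theorem 3.2]{Du} proved uniqueness above a given strict subsolution for the unconstrained Brownian equation, and asked whether other solutions can exist. Example \ref{ex:two} shows that they can, even bounded and regular ones. Thus unique solvability under uniform convexity, as in \cite{SXY}, must refer to a smaller class, such as the one used in \cite{DWXZ,MLM} or that of Theorem \ref{th:unique}. Example \ref{ex:none} shows that Corollary \ref{cor}(3) fails for random coefficients, so one cannot take $\delta=0$ in Theorem \ref{th:coercive}(2).
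\end{remark}

\section{Application to mean-variance portfolio selection}\label{sec:MV}

Let the wealth of an investor with initial capital $x$ and portfolio $u\in\cU$ follow \eqref{state} on $[0,T]$, with $C=0$, $E=0$ and a deterministic interest rate $A=r$. Assume that $D^\top D+\int FF^\top\dd\nu\ge\delta\,\Id$ for some $\delta>0$. Write
\[
X_T=x_*+\cG(u),\qquad x_*=xe^{\int_0^Tr\dd s},
\]
where the gain $\cG(u)$ is linear in $u$. Assume that $\E\,\cG(u)>0$ for some $u\in\cU$. Given $z\ge x_*$, the investor minimizes $\mathrm{Var}(X_T)$ subject to $\E X_T=z$.

Take $Q=0$, $S=0$, $R=0$ and $G=1$. Let $\Theta$ be the unique uniformly positive solution given by Corollary \ref{cor}(2). Let $\widehat u$ be the optimal control of Theorem \ref{th:feedback} for the initial state $-e^{-\int_0^Tr\dd s}$ at time $0$. The following result extends the solution in \cite[Section 4]{HSX} to infinitely many jumps and nonconvex cones. See \cite{CS} for a treatment of such markets by opportunity processes.

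\begin{theorem}
The number $\theta=P_{2,0}e^{-2\int_0^Tr\dd s}$ lies in $(0,1)$. The portfolio $\frac{z-x_*}{1-\theta}\widehat u$ is efficient, and the efficient frontier is
\[
\mathrm{Var}(X_T)=\frac\theta{1-\theta}(z-x_*)^2 .
\]
\end{theorem}
\pf
We have $\theta=\min_{u\in\cU}\E(\cG(u)-1)^2$. This is positive because $P_{2,0}>0$. A small multiple of a portfolio with positive expected gain shows that $\theta<1$.

The function $\lambda\mapsto\E(\lambda\cG(\widehat u)-1)^2$ on $[0,\infty)$ is minimal at $\lambda=1$. Hence $\E\,\cG(\widehat u)^2=\E\,\cG(\widehat u)=1-\theta$. With $k=(z-x_*)/(1-\theta)$, the portfolio $k\widehat u$ therefore has expected terminal wealth $z$. For any $u\in\cU$ with this expectation,
\[
\mathrm{Var}(X_T)=\E(\cG(u)-k)^2-k^2\theta^2\ge k^2\theta(1-\theta).
\]
Equality holds for $u=k\widehat u$.
\eof

\appendix

\section{Proof of Lemma \ref{lem:verif}}\label{appA}

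Let $\varphi_1(x)=(x^+)^2$ and $\varphi_2(x)=(x^-)^2$, with $\varphi_1''=2\cdot\one_{\{x>0\}}$ and $\varphi_2''=2\cdot\one_{\{x\le0\}}$. Put $q=EX_-+F^\top u$. Apply It\^o's formula as in Lemma \ref{lem:ito}, followed by the product rule. The drift of $P_i\varphi_i(X)$ is
\begin{align*}
&-h_i\varphi_i+P_i(AX+B^\top u)\varphi_i'+\tfrac12P_i|CX+Du|^2\varphi_i''+\Lambda_i^\top(CX+Du)\varphi_i'\\
&\qquad+\int_\cE\Big[(P_i+\Gamma_i)\big(\varphi_i(X_-+q)-\varphi_i-q\varphi_i'\big)+\Gamma_iq\varphi_i'\Big]\dd\nu ,
\end{align*}
where $\varphi_i,\varphi_i',\varphi_i''$ are evaluated at $X_-$. The last integrand is bounded in absolute value by $cq^2+2|X_-||\Gamma_i||q|$. This is a.s. integrable for $\mathrm{d}t\otimes\mathrm{d}\nu$, so the compensated jump terms are local martingales.

Suppose that $\sigma_iX_->0$, and write $u=|X_-|v$. Then $q=X_-w_i$, and $\varphi_j$ vanishes near $X_-$. Moreover,
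\[
\varphi_i(X_-+q)-\varphi_i-q\varphi_i'=X_-^2a(w_i),\qquad\varphi_j(X_-+q)=X_-^2b(w_i).
\]
The two drifts and the running cost therefore add up to $X_-^2(g_i(v,\Theta)-h_i)$. If $X_-=0$, they add up to $K_2(u,\Theta)$. This proves the first assertion.

If $u\in\cU$, then $X\in\mathcal S^2$. So $\cV$ and the integrated running cost are dominated by an integrable variable. Localize, and pass to the limit by dominated convergence for these terms and monotone convergence for $\int\cD\dd s$. This gives \eqref{verif}.
\eof

\section{Proof of Lemma \ref{lem:limit}}\label{appB}

Since $P^k\le P^0$, there is $M$ with $|P^k|\le M$ for all $k$, and then $|\Gamma^k|\le2M$. By \eqref{mono}, both $P_-^k$ and $P_-^k+\Gamma^k$ decrease in $k$. So $P_-^k\to p$ and $\Gamma^k\to\Gamma$ almost everywhere, for bounded predictable limits. The estimate \eqref{energy} holds uniformly in $k$. We pass to a subsequence along which $\Lambda^k$ converges weakly to some $\Lambda$ in $L^2(\mathrm{d}\mathbb P\otimes\mathrm{d}t)$.

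\medskip
\noindent\emph{Step 1: bounds on the drivers.}
Fix $i$, and write $h^k=g_i^k(\Theta^k)$. By uniform regularity and Lemma \ref{lem:growth}, there are constants $c,c_3>0$ such that
\begin{equation}\label{hbound}
-\alpha^k-c_3|\Lambda_i^k|^2\le h^k\le\alpha^k,\qquad\alpha^k=c\big(1+|\Lambda_i^k|+(\gamma_i^k)^2\big).
\end{equation}
The family $(\alpha^k)$ is uniformly integrable on $\Omega\times[0,T]$. Indeed, $(\Lambda_i^k)$ is bounded in $L^2$, and for every $\eta>0$,
\[
(\gamma_i^k)^2\le8M^2\Big(\int_{\{\rho>\eta\}}\rho\dd\nu\Big)^2+2\|\rho\one_{\{\rho\le\eta\}}\|_\nu^2\,\|\Gamma_i^k\|_\nu^2 .
\]
The first term is a finite constant. By \eqref{energy}, the $L^1$ norm of the second tends to zero with $\eta$, uniformly in $k$.

\medskip
\noindent\emph{Step 2: strong convergence of $\Lambda^k$.}
Let $\psi(0)=0$ and $\psi'(x)=e^{12c_3x}-1$. Then $\psi$ is convex, and
\[
\tfrac12\psi''-2c_3\psi'=4c_3\psi'+6c_3 .
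\]
For $k<l$ put $\Delta^{k,l}=P_i^k-P_i^l$ and $\Delta^k=P_i^k-p_i$, so that $0\le\Delta^{k,l}\le\Delta^k$. Apply It\^o's formula to $\psi(\Delta^{k,l})$. The jump correction is nonnegative by convexity, so \eqref{hbound} gives
\[
\E\int_0^T\tfrac12\psi''(\Delta^{k,l})|\Lambda_i^k-\Lambda_i^l|^2\dd t\le\E\int_0^T\psi'(\Delta^{k,l})\big(\alpha^k+\alpha^l+c_3|\Lambda_i^l|^2\big)\dd t .
\]
Using $|\Lambda_i^l|^2\le2|\Lambda_i^k-\Lambda_i^l|^2+4|\Lambda_i^k-\Lambda_i|^2+4|\Lambda_i|^2$, we obtain
\begin{multline*}
\E\int_0^T\big(4c_3\psi'(\Delta^{k,l})+6c_3\big)|\Lambda_i^k-\Lambda_i^l|^2\dd t\\
\le\E\int_0^T\psi'(\Delta^k)\big(\alpha^k+\alpha^l+4c_3|\Lambda_i|^2+4c_3|\Lambda_i^k-\Lambda_i|^2\big)\dd t .
\end{multline*}
Let $l\to\infty$. The weight on the left converges boundedly almost everywhere, so weak lower semicontinuity of the $L^2$ norm applies. After cancelling the common term, we get
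\[
6c_3\,\E\int_0^T|\Lambda_i^k-\Lambda_i|^2\dd t\le\sup_l\E\int_0^T\psi'(\Delta^k)\big(\alpha^k+\alpha^l+4c_3|\Lambda_i|^2\big)\dd t .
\]
The factor $\psi'(\Delta^k)$ tends to zero boundedly. By Step 1, the right side tends to zero.

\medskip
\noindent\emph{Step 3: strong convergence of $\Gamma^k$.}
By Step 2 and \eqref{hbound}, the family $(h^k)$ is uniformly integrable. It\^o's formula for $(\Delta^{k,l})^2$ and Fatou's lemma give
\[
\E\int_0^T\|\Gamma_i^k-\Gamma_i\|_\nu^2\dd t\le2\sup_l\E\int_0^T\Delta^k\big(|h^k|+|h^l|\big)\dd t\longrightarrow0 .
\]

\medskip
\noindent\emph{Step 4: identification of the limit.}
Put $\Theta=(p,\Lambda,\Gamma)$. Along a further subsequence, for almost every $(\omega,t)$, we have $\Lambda^k\to\Lambda$ and $\|\Gamma^k-\Gamma\|_\nu\to0$. Since the $\Gamma^k$ are uniformly bounded, also $\int|\Gamma^k-\Gamma|(\rho+\rho^2)\dd\nu\to0$. Hence $g_i(v,\Theta^k)\to g_i(v,\Theta)$ and $K_i(v,\Theta^k)\to K_i(v,\Theta)$, uniformly for $v$ in bounded sets. In particular, the regularity inequality passes to the limit.

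Fix such an $(\omega,t)$. By \eqref{growth}, the minimizers defining $g_i^k(\Theta^k)$ and $g_i^*(\Theta)$ lie in a bounded set independent of $k$. Thus $h^k\to g_i^*(\Theta)$ almost everywhere, and in $L^1$ by uniform integrability. Every term of the equation for $P_i^k$ now converges uniformly in $t$, in probability. Therefore $P=\lim P^k$ is c\`adl\`ag with $P_-=p$, and $(P,\Lambda,\Gamma)$ is a regular solution of \eqref{SRE}.
\eof

\end{document}
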